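\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A localization theorem for the absolute separability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bipartite operator with positive partial transpose (PPT), lying at bounded Frobenius distance from the identity, is separable as soon as its local compressions of a certain bounded size are separable with a margin. That size does not depend on the dimensions. As a consequence, for all sufficiently large $d$, every absolutely PPT state on $\C^d\otimes\C^d$ that is diagonal in a basis of maximally entangled vectors is separable. We also show that absolute PPT and absolute separability coincide on a new region of spectra. The general problem remains open.
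\end{abstract}

\tableofcontents

\subsection*{Introduction}

Our purpose is to find out when the positivity of the partial transpose forces a highly mixed state on $\C^m\otimes\C^n$ to be separable. The question comes from the problem of separability from spectrum \cite{KZ,Knill}, so we begin by recalling that problem.

A state $\rho$ is \emph{absolutely separable} if $U\rho U^*$ is separable for every unitary $U$ on $\C^m\otimes\C^n$. In other words, $\rho$ is separable however the algebra $M_{mn}(\C)$ is split into a tensor product $M_m(\C)\otimes M_n(\C)$. \emph{Absolutely PPT} states are defined in the same way, and R.~Hildebrand described their spectra completely \cite{Hildebrand}. The problem is whether the two classes coincide \cite{AJR}. N.~Johnston proved that they do if $\min\{m,n\}=2$ \cite{Johnston}.

In higher dimensions absolute separability is known on certain explicit regions, such as the Gurvits--Barnum ball \cite{GB} and the region given by a bound on the ratio of the extreme eigenvalues \cite{Kondra}. N.~Regular, A.~Dutka and N.~Johnston recently showed that absolutely PPT states have Schmidt number at most two \cite{RDJ}. A.~Patra and B.C.~Hiesmayr studied the problem for states diagonal in a fixed Bell basis. They solved it for the Weyl basis of $\C^3\otimes\C^3$ and the Pauli basis of $\C^4\otimes\C^4$ \cite{PH}.

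Call a compression of an operator to a subspace $A_0\otimes B_0$ with $\dim A_0,\dim B_0\le r$ an \emph{$r$-corner}. Our main result, Theorem~\ref{main}, says that for all $K,\delta>0$ there is an $r$ such that, in all dimensions,
$$
\left.\begin{array}{l}
\rho\ \hbox{is PPT},\quad \|\rho-I\|_2\le K,\\
\hbox{all $r$-corners of }\rho-\delta I\ \hbox{are separable}
\end{array}\right\}\ \Longrightarrow\ \rho\ \hbox{is separable}.
$$
The margin $\delta$ is required only of the corners. Both $\rho$ and its partial transpose may be singular, and no noise is added in the conclusion.

After scaling, every absolutely PPT state on $\C^d\otimes\C^d$ satisfies the first line with an absolute constant $K$. We deduce that such a state
\begin{itemize}
\item is absolutely separable if a bounded number of its most extreme eigenvalues satisfy the Gurvits--Barnum inequality with a margin (Theorem~\ref{spectral});
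\item is separable if a bounded number of its extreme eigenvectors have small overlap with all product vectors, whatever the spectrum is (Theorem~\ref{vectors});
\item is separable if $d\ge d_0$ and it is diagonal in some basis of maximally entangled vectors (Theorem~\ref{bell}).
\end{itemize}
The last statement settles the Bell-diagonal problem for every Bell basis in all but finitely many dimensions. We do \emph{not} settle the general problem, and we obtain nothing new for two qutrits. The proof is by contradiction and gives no numerical values of $r$ and $d_0$.

Several of the tools are borrowed. We test entanglement witnesses on averages of operators $gg^*\otimes\Sigma(g)$ with $\Sigma(g)\ge0$, as in the inner approximations of \cite{NOP}. We split an operator into a part of bounded dimension and a diffuse part, as in the concentration-compactness method \cite{Lions}. The last step, in which a separable operator is subtracted until the rank drops, comes from the theory of edge states \cite{LKCH}.

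\section{Almost positive operators}

In this section we fix the notation, state the main theorem and prove an approximate form of it (Proposition~\ref{approx}). The error term will be removed in Section~2.

\subsection{Basic definitions}

Put $A=\C^m$ and $B=\C^n$. Inner products are antilinear in the first variable. The operator, Frobenius and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. For an operator $X=\sum E_{ij}\otimes X_{ij}$ on $A\otimes B$ put
$$
X^\Gamma=\sum E_{ji}\otimes X_{ij},\qquad X_B=\sum X_{ii},\qquad X_A=(\tr X_{ij})_{i,j}.
$$
An operator $X$ is \emph{PPT} if $X\ge0$ and $X^\Gamma\ge0$. It is \emph{separable} if it is a sum of operators $vv^*$ with $v=a\otimes b$. Traces are not normalized unless we speak of states.

A Hermitian operator $W$ is \emph{block-positive} if $\la v,Wv\ra\ge0$ for all product vectors $v$. The separable operators form a closed convex cone. Hence a Hermitian $X$ is separable iff $\tr WX\ge0$ for all block-positive $W$. We shall also use the theorem of Gurvits and Barnum \cite{GB}:
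\begin{equation}\label{gb}
X=X^*,\quad \|X\|_2\le c\quad\Longrightarrow\quad cI+X\ \hbox{is separable}.
\end{equation}

\begin{definition}
An \emph{$r$-corner} of $X$ is its compression to a subspace $A_0\otimes B_0$, where $A_0\subset A$ and $B_0\subset B$ have dimension at most $r$.
\end{definition}

\begin{theorem}\label{main}
For any $K,\delta>0$ there is $r=r(K,\delta)$ with the following property. Let $m,n$ be arbitrary, and let $\rho$ be a PPT operator on $\C^m\otimes\C^n$ with $\|\rho-I\|_2\le K$. If all $r$-corners of $\rho-\delta I$ are separable, then $\rho$ is separable.
\end{theorem}

\begin{remark}
Neither the condition on corners nor the PPT condition can be omitted. Let $\Pi$ be the projection onto the span of an unextendible product basis of $\C^3\otimes\C^3\subset\C^d\otimes\C^d$ \cite{UPB}. Then $I-\Pi$ is PPT and entangled, and $\|\Pi\|_2^2=5$. Next let $F$ be the flip of $\C^d\otimes\C^d$. Then $I-2F/d$ is at distance $2$ from $I$ and its $r$-corners tend to the identity as $d\to\infty$, but it is not PPT.
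\end{remark}

For a vector $\xi=\sum e_i\otimes\xi_i$ let $\hat\xi$ be the $n\times m$ matrix with columns $\xi_i$, so that $(\xi\xi^*)_B=\hat\xi\hat\xi^*$. Put
$$
s(\xi)=\|\hat\xi\|=\max|\la a\otimes b,\xi\ra|,\qquad p(X)=\max\|X(a\otimes b)\|,
$$
where the maxima are over unit vectors $a,b$. Thus $s(\xi)$ is the largest Schmidt coefficient of $\xi$.

\begin{lemma}\label{elem}
{\rm (a)} $\|(\xi\eta^*)^\Gamma\|\le s(\xi)s(\eta)$.

{\rm (b)} If $X=X^*$, then $((X^\Gamma)^2)_B=(X^2)_B$ and $((X^\Gamma)^2)_A=((X^2)_A)^T$.

{\rm (c)} If $X=X^*$ and $a,b$ are unit vectors, then both $\|X(a\otimes b)\|^2$ and $\|X^\Gamma(\bar a\otimes b)\|^2$ are at most $\min\{\la a,(X^2)_Aa\ra,\ \la b,(X^2)_Bb\ra\}$.
\end{lemma}

\begin{proof}
We have $\la u,(\xi\eta^*)^\Gamma v\ra=\sum_{i,j}\la u_j,\xi_i\ra\la\eta_j,v_i\ra$. The modulus of this sum is at most $\|\hat u^*\hat\xi\|_2\|\hat\eta^*\hat v\|_2$, which gives (a). Part (b) is immediate in block form. Part (c) follows from (b) and the inequalities $aa^*\otimes bb^*\le aa^*\otimes I$ and $aa^*\otimes bb^*\le I\otimes bb^*$.
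\end{proof}

The partial transpose of $X$ in the second factor is the transpose of $X^\Gamma$. For this reason all the notions introduced below are symmetric in $A$ and $B$.

\subsection{Admissible sequences}

Until the end of Section~2 all objects, including $m$ and $n$, depend on an index $\nu\to\infty$, which we suppress. The symbols $O(\cdot)$ and $o(\cdot)$ and the words ``bounded'' and ``eventually'' refer to this index. A \emph{fixed} number does not depend on $\nu$. We write $X\approx Y$ if $\|X-Y\|_2=o(1)$.

\begin{definition}
A sequence of PPT operators $\rho$ is \emph{admissible} if
\begin{itemize}
\item $\|\rho-I\|_2=O(1)$;
\item there is a fixed $\delta>0$, called a \emph{margin}, such that for every fixed $r$ eventually all $r$-corners of $\rho-\delta I$ are separable.
\end{itemize}
A bounded sequence of vectors $\xi$ is \emph{diffuse} if $s(\xi)=o(1)$. A sequence of Hermitian operators $Z$ is \emph{negligible} if $\|Z\|_2=O(1)$ and $\|Z\|+\|Z^\Gamma\|=o(1)$.
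\end{definition}

Theorem~\ref{main} will follow once we know that no admissible sequence consists of entangled operators.

\subsection{Gaussian averages}

Let $g\in A$ and $h\in B$ be standard complex Gaussian vectors, so that $\E gg^*=I$ and $\E hh^*=I$. For an operator $L$ put
$$
L(g)=\sum\bar g_ig_jL_{ij},\qquad L[h]=(\la h,L_{ij}h\ra)_{i,j}.
$$
Then $\la b,L(g)b\ra=\la g\otimes b,L(g\otimes b)\ra$, and similarly for $L[h]$. By Wick's formula the centred variables $\gamma_{ij}=\bar g_ig_j-\delta_{ij}$ satisfy
\begin{equation}\label{wick}
\E\gamma_{ij}\gamma_{kl}=\delta_{jk}\delta_{li},\qquad
\E\gamma_{ij}\gamma_{kl}\gamma_{uv}=\delta_{jk}\delta_{lu}\delta_{vi}+\delta_{ju}\delta_{vk}\delta_{li}.
\end{equation}
In particular,
\begin{equation}\label{second}
\E\|L(g)\|_2^2=\|L\|_2^2+\|L_B\|_2^2.
\end{equation}
We recall the hypercontractive inequality: a polynomial $f$ of degree at most two in Gaussian variables, with values in a Hilbert space, satisfies
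\begin{equation}\label{hyper}
\|f\|_{L^4}\le3\|f\|_{L^2},\qquad\hbox{and hence}\qquad \|f\|_{L^2}\le9\|f\|_{L^1}.
\end{equation}
For the scalar case see \cite{Janson}, Ch.~5. The vector case follows by Minkowski's inequality, and the second estimate follows from the first by H\"older's inequality.

Let $X_-$ denote the negative part of a Hermitian operator $X$, so that $X_-\ge0$. Put
$$
N(L)^2=\|L\|_2^2+\|L_A\|_2^2+\|L_B\|_2^2+|\tr L|^2.
$$

\begin{definition}
A sequence of Hermitian operators $L$ is \emph{almost positive} if $N(L)=O(1)$ and
$$
\E\,(\tr L(g)_-)^2=o(1),\qquad \E\,(\tr L[h]_-)^2=o(1).
$$
\end{definition}

For the rest of this section $L$ is almost positive. Note that $X\approx Y$ implies $\tr LX=\tr LY+o(1)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{test}
\Sigma(g)\ge0,\quad \E\|\Sigma(g)\|^2=O(1)\quad\Longrightarrow\quad \E\tr L(g)\Sigma(g)\ge-o(1)
\end{equation}
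for any function $\Sigma$ with values in the operators on $B$.

\begin{lemma}\label{trace}
If $N(L)=1$, then $\liminf\tr L>0$.
\end{lemma}

\begin{proof}
Average the inequality $\tr L(g)\ge\|L(g)\|_2-2\tr L(g)_-$. By (\ref{second}) and (\ref{hyper}),
$$
9\tr L\ge(\|L\|_2^2+\|L_B\|_2^2)^{1/2}-o(1),
$$
and the same holds with $L_A$ in place of $L_B$. So if $\liminf\tr L\le0$, then $N(L)\to0$ along a subsequence.
\end{proof}

\begin{lemma}\label{square}
Let $D=I\otimes D_0$, where $D_0$ is an orthogonal projection in $B$. Let $S$ be an operator with $\|S\|_2=O(1)$ and $\|(SS^*)_B\|=o(1)$. Then
$$
\tr L\bigl(D+SD+DS^*+SS^*+(S^\Gamma (S^\Gamma)^*)^\Gamma\bigr)\ge-o(1).
$$
\end{lemma}

\begin{proof}
Put $T=D_0+\sum\gamma_{ij}S_{ij}$. By (\ref{hyper}) we may apply (\ref{test}) to $\Sigma=TT^*$. We have $L(g)=L_B+\sum\gamma_{ij}L_{ij}$. Hence, by (\ref{wick}), $\E\tr L(g)TT^*$ equals the trace in the statement plus $\tr L_B(SS^*)_B$. The last term is $o(1)$, because $\|(SS^*)_B\|_2^2\le\|(SS^*)_B\|\,\|S\|_2^2$.
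\end{proof}

\begin{lemma}\label{atom}
Let $a,b$ be bounded and let $\xi,\zeta$ be diffuse. Put $v=a\otimes b$, $\tilde v=\bar a\otimes b$ and
$$
\Lambda=vv^*+(\xi v^*+v\xi^*+\xi\xi^*)+(\zeta\tilde v^*+\tilde v\zeta^*+\zeta\zeta^*)^\Gamma.
$$
Then $\tr L\Lambda\ge-o(1)$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and put
$$
y=\hat\xi\bar g+\hat\zeta g,\qquad \alpha=a+\tau g,\qquad \beta=b+\tau^{-1}y.
$$
The law of $\alpha/\tau$ has density $x\mapsto\exp(2\,{\rm Re}\la a/\tau,x\ra-\|a/\tau\|^2)$ with respect to the standard Gaussian law. This density is bounded in every $L^q$, $q<\infty$. So is $\beta$, regarded as a real-affine function of $x=\alpha/\tau$. Apply (\ref{test}) to the product of the density and $\beta\beta^*$. We get
$$
\tr\bigl(L\,\E[\alpha\alpha^*\otimes\beta\beta^*]\bigr)\ge-o(1).
$$
Now $\E\,g\otimes y=\xi$, $\E\,\bar g\otimes y=\zeta$ and $Y:=\E\,yy^*=\hat\xi\hat\xi^*+\hat\zeta\hat\zeta^*$. So Wick's formula gives
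$$
\E[\alpha\alpha^*\otimes\beta\beta^*]=\Lambda+\tau^{-2}aa^*\otimes Y+I\otimes Y+\tau^2I\otimes bb^*.
$$
Since $\xi,\zeta$ are diffuse, $\|Y\|_2=o(1)$. Since $\|L\|_2$ and $\|L_B\|_2$ are bounded, we obtain $\tr L\Lambda\ge-C\tau^2-o(1)$ with $C$ independent of $\tau$. Let $\tau\to0$.
\end{proof}

\subsection{Operators that are small on product vectors}

\begin{lemma}\label{negl}
If $Z$ is negligible, then $\tr LZ=o(1)$.
\end{lemma}

\begin{proof}
Put $\eta=\|Z\|^{1/2}+1/\nu$. Let $P_0$ be the spectral projection of $(Z^2)_B$ for $(\eta,\infty)$. Its rank is $O(1/\eta)$. Put $P=I\otimes P_0$ and $P^\perp=I-P$. For a fixed real $t$ consider
$$
S=tP^\perp Z(P+\tfrac12P^\perp).
$$
Then $S+S^*=t(Z-PZP)$. Also $SS^*\le t^2P^\perp Z^2P^\perp$, so $\|(SS^*)_B\|\le t^2\eta$. The map $\Gamma$ commutes with multiplication by $P$ on either side. Hence $\|S\|+\|S^\Gamma\|=o(1)$, and therefore $SS^*\approx0\approx S^\Gamma(S^\Gamma)^*$. Lemma~\ref{square} with $D=I$ gives
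$$
\tr L+t\tr L(Z-PZP)\ge-o(1).
$$
As $\tr L$ is bounded and $t$ is arbitrary, $\tr L(Z-PZP)=o(1)$.

The operator $Z'=PZP$ is again negligible. Repeat the argument for $Z'$, with the same $\eta$ and with the two factors exchanged. We obtain a projection $P'=P_0'\otimes I$ with $\rk P_0'=O(1/\eta)$ and $\tr L(Z'-P'Z'P')=o(1)$. Finally, $P'Z'P'$ has rank $O(\eta^{-2})$, so $\|P'Z'P'\|_2=O(\|Z\|/\eta)=o(1)$.
\end{proof}

\begin{lemma}\label{bulk}
Let $R$ be Hermitian, and suppose that
$$
\|R\|_2=O(1),\qquad p(R)+p(R^\Gamma)=o(1),\qquad R,\,R^\Gamma\ge-(1+o(1))I.
$$
Let $P'$ and $P$ be orthogonal projections of bounded rank in $A$ and $B$. Then
$$
\tr L(I-P'\otimes P+R)\ge-o(1).
$$
\end{lemma}

\begin{proof}
After dividing $R$ by $1+o(1)$ we may assume that $R,R^\Gamma\ge-I$. Put $\eta=(p(R)+p(R^\Gamma))^{1/2}+1/\nu$. Let $U$ be the part of the spectral decomposition of $R$ that corresponds to the eigenvalues of modulus greater than $\eta$. Let $V$ be the same part of $R^\Gamma$.

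A unit eigenvector $\psi$ occurring in $U$ satisfies $s(\psi)\le p(R)/\eta\le\eta$. Moreover, $\|U\|_1\le\|R\|_2^2/\eta$. So for any real function $f$ with $|f(u)|\le|u|$, Lemma~\ref{elem}(a) gives
\begin{equation}\label{small}
\|f(U)^\Gamma\|\le\eta\|R\|_2^2,\qquad \|(f(U)^2)_B\|\le\eta^2\|R\|_2^2 .
\end{equation}
The same bounds hold for $V$. In particular, $Z=R-U-V^\Gamma$ is negligible.

Now take $f(u)=\sqrt{1+u}-1$ for $u\ge-1$. Then $|f(u)|\le|u|$ and $2f(u)+f(u)^2=u$. Put $S=f(U)+f(V)^\Gamma$. By (\ref{small}) and Lemma~\ref{elem}(b),
$$
\|(S^2)_B\|=o(1),\qquad S^2\approx f(U)^2,\qquad (S^\Gamma)^2\approx f(V)^2.
$$
Also $\|S(I\otimes P)\|_2^2=\tr P(S^2)_B=o(1)$. So Lemma~\ref{square} with $D_0=I-P$ gives
\begin{equation}\label{b1}
\tr L\bigl(I\otimes(I-P)+U+V^\Gamma\bigr)\ge-o(1).
\end{equation}

Finally, fix $0<\tau<1$. The Gaussian law on $A$ with covariance $I-P'+\tau P'$ has density at most $\tau^{-\rk P'}$ with respect to the standard one. By (\ref{test}), $\tr L((I-P'+\tau P')\otimes P)\ge-o(1)$. Letting $\tau\to0$ we get
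\begin{equation}\label{b2}
\tr L\bigl((I-P')\otimes P\bigr)\ge-o(1).
\end{equation}
It remains to add (\ref{b1}), (\ref{b2}) and the relation $\tr LZ=o(1)$ of Lemma~\ref{negl}.
\end{proof}

\subsection{The approximate form of the theorem}

\begin{proposition}\label{approx}
If $L$ is almost positive and $\rho$ is admissible, then $\tr L\rho\ge-o(1)$.
\end{proposition}

\begin{proof}
It suffices to prove the assertion along some subsequence of any given subsequence. Put $R=\rho-I$ and let $\delta$ be a margin of $\rho$.

\smallskip
{\it Step 1: the choice of a corner.} Let $x_1\ge x_2\ge\ldots$ be the eigenvalues of $(R^2)_B$, followed by zeros, and choose corresponding orthonormal eigenvectors. The sum of the $x_i$ is $\|R\|_2^2=O(1)$. We may assume that every $x_i$ converges, and then the limits are summable.

Fix $\varepsilon>0$. There are a fixed $r$ and a sequence $r'\to\infty$ such that eventually $\sum_{r<i\le r'}x_i\le\varepsilon^2$. Let $P$ and $M$ be the projections onto the spans of the eigenvectors with $i\le r$ and with $r<i\le r'$ respectively. Define $P'$ and $M'$ in the same way from $(R^2)_A$. We may use the same $r$ and $r'$ for both factors. Put
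$$
Q=(I-M')\otimes(I-M),\qquad R_1=QRQ.
$$
Since $I-Q\le M'\otimes I+I\otimes M$, we have $\|R-R_1\|_2\le2\|(I-Q)R\|_2\le3\varepsilon$. The operator $I+R_1=Q\rho Q+(I-Q)$ is PPT, and its compression to the range of $P'\otimes P$ is the same as that of $\rho$. Furthermore,
$$
(R_1^2)_B\le(I-M)(R^2)_B(I-M).
$$
Hence $\la b,(R_1^2)_Bb\ra\le x_{r'+1}=o(1)$ for all unit vectors $b$ with $Pb=0$, and similarly on $A$.

Since $\varepsilon$ is arbitrary and $\|L\|_2$ is bounded, it is enough to treat $I+R_1$. We rename this operator $\rho=I+R$. Put
$$
\Pi=P'\otimes P,\qquad \tilde\Pi=\Pi^\Gamma=\bar P'\otimes P .
$$
We have $\Pi^\perp(a\otimes b)=(I-P')a\otimes b+P'a\otimes(I-P)b$. So Lemma~\ref{elem}(c) yields
\begin{equation}\label{tail}
p(R\,\Pi^\perp)=o(1),\qquad p(R^\Gamma\tilde\Pi^\perp)=o(1).
\end{equation}

\smallskip
{\it Step 2: two Schur complements.} Put $\rho_0=\Pi\rho\Pi$. Eventually $\rho_0-\delta\Pi$ is separable. Hence $\rho_0\ge\delta\Pi$ and $\rho_0^\Gamma=\tilde\Pi\rho^\Gamma\tilde\Pi\ge\delta\tilde\Pi$. The inverses of these two operators will be taken on the ranges of $\Pi$ and $\tilde\Pi$. By Carath\'eodory's theorem,
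$$
\rho_0=\sum_{k=1}^{r^4}v_kv_k^*,\qquad \rho_0^\Gamma=\sum_{k=1}^{r^4}\tilde v_k\tilde v_k^*,
$$
where $v_k=a_k\otimes b_k$, $\tilde v_k=\bar a_k\otimes b_k$ and $\|a_k\|=\|b_k\|=O(1)$. Put
$$
X=\Pi^\perp R\,\Pi,\quad Y=\tilde\Pi^\perp R^\Gamma\tilde\Pi,\quad
\xi_k=X\rho_0^{-1}v_k,\quad \zeta_k=Y(\rho_0^\Gamma)^{-1}\tilde v_k .
$$
By (\ref{tail}), $p(X^*)+p(Y^*)=o(1)$. So the vectors $\xi_k$ and $\zeta_k$ are diffuse. Let $\Lambda_k$ be the operator of Lemma~\ref{atom} built from $a_k,b_k,\xi_k,\zeta_k$. Then $\sum\Lambda_k=\rho_0+G+H^\Gamma$, where
\begin{align*}
G&=\sum(\xi_kv_k^*+v_k\xi_k^*+\xi_k\xi_k^*)=X+X^*+X\rho_0^{-1}X^*,\\
H&=\sum(\zeta_k\tilde v_k^*+\tilde v_k\zeta_k^*+\zeta_k\zeta_k^*)=Y+Y^*+Y(\rho_0^\Gamma)^{-1}Y^* .
\end{align*}
Lemma~\ref{elem}(a) shows that $\|G^\Gamma\|+\|H^\Gamma\|=o(1)$.

Define $R_2$ by
\begin{equation}\label{split}
\rho=\sum\Lambda_k+\Pi^\perp+R_2 .
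\end{equation}
Clearly $\|R_2\|_2=O(1)$. From (\ref{split}) and its partial transpose we find
\begin{align*}
R_2&=\bigl[\Pi^\perp R\,\Pi^\perp-X\rho_0^{-1}X^*\bigr]-H^\Gamma,\\
R_2^\Gamma&=\bigl[\tilde\Pi^\perp R^\Gamma\tilde\Pi^\perp-Y(\rho_0^\Gamma)^{-1}Y^*\bigr]-G^\Gamma .
\end{align*}
The first bracket plus $\Pi^\perp$ is a Schur complement in $\rho\ge0$. The second bracket plus $\tilde\Pi^\perp$ is a Schur complement in $\rho^\Gamma\ge0$. So both brackets are $\ge-I$. By (\ref{tail}), the norm $p$ of each bracket is $o(1)$. Thus $R_2$ satisfies the hypotheses of Lemma~\ref{bulk}. Now apply Lemmas~\ref{atom} and~\ref{bulk} to (\ref{split}).
\end{proof}

\section{The face of a PPT operator}

Proposition~\ref{approx} does not yet give separability, because $\rho$ may lie on the boundary of the PPT cone or very close to it. In this section we remove from a witness the part that vanishes on the face containing $\rho$. We show that what remains, once normalized, is almost positive, however small it was before the normalization.

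\subsection{A projection onto the face}

Let $\rho$ be admissible with margin $\delta$. Choose orthonormal bases $\{\psi_k\}$ of $\ker\rho$ and $\{\varphi_k\}$ of $\ker\rho^\Gamma$. The total number $c(\rho)$ of these vectors is bounded:
\begin{equation}\label{corank}
c(\rho)\le2\|\rho-I\|_2^2 .
\end{equation}
Let ${\cal F}$ be the real space of Hermitian operators $X$ such that $X\psi_k=0$ and $X^\Gamma\varphi_k=0$ for all $k$. Thus $\rho\in{\cal F}$.

The vectors $\psi_k$ and $\varphi_k$ need not be diffuse, but they have diffuse dual systems.

\begin{lemma}\label{dual}
There are diffuse vectors $\psi_k'$ and $\varphi_k'$ with $\la\psi_k,\psi_l'\ra=\delta_{kl}$ and $\la\varphi_k,\varphi_l'\ra=\delta_{kl}$.
\end{lemma}

\begin{proof}
Let $r\to\infty$ so slowly that eventually all $r$-corners of $\rho-\delta I$ are separable. Then $\la w,\rho w\ra\ge\delta\|w\|^2$ for every $w$ of Schmidt rank at most $r$. The same is true for $\rho^\Gamma$, so it suffices to construct the $\psi_k'$.

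Let $P$ be the projection onto the span of $r$ top eigenvectors of $(\sum\psi_k\psi_k^*)_B$ (take $P=I$ if $n\le r$). Write a unit vector $\psi\in\ker\rho$ as $w+w'$, where $w=(I\otimes P)\psi$. Then $w$ has Schmidt rank at most $r$, and $s(w')^2\le c(\rho)/r=o(1)$. Since $\rho w=-\rho w'$, we have
$$
\delta\|w\|^2\le\la w,\rho w\ra=\la w',\rho w'\ra\le\|\rho\|\,\|w'\|^2 .
$$
Hence $\|w'\|^2\ge\delta/(\delta+\|\rho\|)$.

It follows that the Gram matrix of the diffuse vectors $w_k'=(I\otimes(I-P))\psi_k$ has a bounded inverse. This matrix equals $(\la\psi_k,w_l'\ra)$. So the $\psi_k'$ can be taken to be linear combinations of the $w_l'$ with bounded coefficients.
\end{proof}

Let ${\cal D}_1$ be the real space of all operators $\sum_k(\psi_k'\xi_k^*+\xi_k\psi_k'^*)$, where the $\xi_k$ are arbitrary vectors. Let ${\cal D}_2$ be the space of all operators $\sum_k(\varphi_k'\xi_k^*+\xi_k\varphi_k'^*)^\Gamma$.

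\begin{lemma}\label{proj}
Eventually the space of Hermitian operators is the direct sum ${\cal F}\oplus{\cal D}_1\oplus{\cal D}_2$. Let ${\cal Q}$ be the corresponding projection onto ${\cal F}$, and put $\sigma={\cal Q}(I)$. Then $\|\sigma-I\|_2=O(1)$. For every fixed $r$, the $r$-corners of $\sigma-I$ have Frobenius norm $o(1)$, uniformly in the corner.
\end{lemma}

\begin{proof}
The operator $F=\sum\psi_k\psi_k'^*$ is a bounded idempotent, and $F^*\psi_k'=\psi_k'$. For Hermitian $X$ put
$$
{\cal P}_1X=X-(I-F^*)X(I-F)=\sum(\psi_k'\xi_k^*+\xi_k\psi_k'^*),
$$
where $\xi_k=(I-\frac12F^*)X\psi_k$. Then ${\cal P}_1$ is a projection onto ${\cal D}_1$, and its kernel consists of those $X$ that annihilate all $\psi_k$. By Lemma~\ref{elem}(a), uniformly in $X$,
$$
\|{\cal P}_1X\|_2=O(\|X\|),\qquad \|({\cal P}_1X)^\Gamma\|=o(\|X\|).
$$
In the same way we obtain a projection ${\cal P}_2$ onto ${\cal D}_2$. Its kernel consists of those $X$ for which $X^\Gamma$ annihilates all $\varphi_k$, and
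$$
\|{\cal P}_2X\|_2=O(\|X^\Gamma\|),\qquad \|{\cal P}_2X\|=o(\|X^\Gamma\|).
$$
Consequently, for $Y_1\in{\cal D}_1$ and $Y_2\in{\cal D}_2$,
\begin{equation}\label{flat}
\|Y_1^\Gamma\|=o(\|Y_1\|_2),\qquad \|Y_2\|=o(\|Y_2\|_2).
\end{equation}
So the maps ${\cal P}_2\colon{\cal D}_1\to{\cal D}_2$ and ${\cal P}_1\colon{\cal D}_2\to{\cal D}_1$ have norm $o(1)$ with respect to $\|\cdot\|_2$.

The condition $X-Y_1-Y_2\in{\cal F}$ is the system
$$
Y_1+{\cal P}_1Y_2={\cal P}_1X,\qquad {\cal P}_2Y_1+Y_2={\cal P}_2X .
$$
Its left-hand side differs by $o(1)$ from the identity map of ${\cal D}_1\times{\cal D}_2$. Hence eventually it has a unique solution, which proves the first assertion.

For $X=I$ the solution satisfies $\|Y_i\|_2=O(1)$, and $\sigma-I=-Y_1-Y_2$. An $r$-corner of $Y_2$ has Frobenius norm at most $r\|Y_2\|$. Partial transposition preserves the Frobenius norm, so an $r$-corner of $Y_1$ has Frobenius norm at most $r\|Y_1^\Gamma\|$. Both bounds are $o(1)$ by (\ref{flat}).
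\end{proof}

\subsection{Restriction of a witness to the face}

Given a Hermitian operator $W$, define a Hermitian operator $L={\cal Q}^*W$ by the condition $\tr LX=\tr W{\cal Q}(X)$ for all Hermitian $X$. Then
\begin{equation}\label{restr}
\tr LX=\tr WX\quad(X\in{\cal F}),\qquad \tr L=\tr W\sigma .
\end{equation}
Since $L$ is orthogonal to ${\cal D}_1$ and ${\cal D}_2$, we also have
\begin{equation}\label{kill}
L\psi_k'=0,\qquad L^\Gamma\varphi_k'=0 .
\end{equation}

\begin{proposition}\label{almost}
Let $W$ be block-positive and suppose that $L={\cal Q}^*W$ satisfies $N(L)=1$. Then $L$ is almost positive.
\end{proposition}

Note that no bound on $W$ itself is assumed.

\begin{proof}
By symmetry it suffices to consider $L(g)$; exchanging the factors only replaces $\varphi_k$ and $\varphi_k'$ by their complex conjugates. Let $\Theta$ be the $n\times c(\rho)$ matrix with columns $\hat\psi_k\bar g$ and $\hat\varphi_kg$. Let $\Omega$ be the matrix with columns $\hat\psi_k'\bar g$ and $\hat\varphi_k'g$. The norms $\|\Theta\|_2$ and $\|\Omega\|_2$ are bounded in $L^2$.

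We have
$$
\la\psi_k,g\otimes b\ra=\la\hat\psi_k\bar g,b\ra,\qquad
\la\varphi_k,\bar g\otimes b\ra=\la\hat\varphi_kg,b\ra .
$$
So $gg^*\otimes bb^*\in{\cal F}$ whenever $\Theta^*b=0$. By (\ref{restr}),
\begin{equation}\label{onker}
\la b,L(g)b\ra\ge0\qquad\hbox{for }b\in\ker\Theta^* .
\end{equation}
We claim that
\begin{equation}\label{claim}
\E\|\Theta^*\Omega-I\|_2^2=o(1),\qquad \E\|L(g)\Omega\|_2^2=o(1).
\end{equation}

Each entry of $\Theta^*\Omega$ is a quadratic form in $g,\bar g$ with matrix $\hat\chi^*\hat\chi'$, where $\chi$ is one of the kernel vectors and $\chi'$ is one of the dual vectors. Its variance is at most $2\|\hat\chi^*\hat\chi'\|_2^2\le2s(\chi')^2=o(1)$. Its mean is $\la\chi,\chi'\ra$ if the two vectors belong to the same family, and is $0$ otherwise. This proves the first relation.

For the second one take $\chi=\psi_k'$ and use the Wick expansion
\begin{align*}
L(g)\hat\chi\bar g&=\sum_{i,j,l}\bar g_ig_j\bar g_l\,L_{ij}\chi_l\\
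&=\sum_{i,j,l}{:}\bar g_ig_j\bar g_l{:}\ L_{ij}\chi_l+L_B\hat\chi\bar g+\sum_i\bar g_i(L\chi)_i ,
\end{align*}
where ${:}\bar g_ig_j\bar g_l{:}=\bar g_ig_j\bar g_l-\delta_{ij}\bar g_l-\delta_{jl}\bar g_i$. The first term has second moment at most $2\sum\|L_{ij}\hat\chi\|_2^2\le2s(\chi)^2\|L\|_2^2$. The second has second moment at most $s(\chi)^2\|L_B\|_2^2$. The third vanishes by (\ref{kill}). For $\chi=\varphi_k'$ the expansion of $L(g)\hat\chi g$ is the same, with third term $\sum_jg_j(L^\Gamma\chi)_j=0$. Thus (\ref{claim}) holds.

With probability $1-o(1)$ we have $\|\Theta^*\Omega-I\|\le1/2$. On this event put $J=\Omega(\Theta^*\Omega)^{-1}\Theta^*$. Then $\Theta^*(I-J)=0$, so $(I-J)^*L(g)(I-J)\ge0$ by (\ref{onker}). Therefore
\begin{align*}
\tr L(g)_-&\le\|L(g)J+J^*L(g)-J^*L(g)J\|_1\\
&\le(2+2\|\Omega\|_2\|\Theta\|_2)\cdot2\|L(g)\Omega\|_2\|\Theta\|_2 .
\end{align*}
By (\ref{claim}), $\tr L(g)_-\to0$ in probability.

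On the other hand, (\ref{onker}) shows that $L(g)$ always has at most $c(\rho)$ negative eigenvalues. Hence $\tr L(g)_-\le c(\rho)^{1/2}\|L(g)\|_2$, which is bounded in $L^4$ by (\ref{second}) and (\ref{hyper}). So $\tr L(g)_-\to0$ in $L^2$.
\end{proof}

\begin{corollary}\label{interior}
Let $\rho'$ be an admissible sequence with $\rho'\in{\cal F}$, and fix $\gamma\in(0,1]$. Then $(1-\gamma)\rho'+\gamma\sigma$ is eventually separable. In particular, $\sigma$ is eventually separable.
\end{corollary}

\begin{proof}
Otherwise, along a subsequence, there are block-positive operators $W$ with $\tr W((1-\gamma)\rho'+\gamma\sigma)<0$. For $L={\cal Q}^*W$ this means, by (\ref{restr}), that
$$
(1-\gamma)\tr L\rho'+\gamma\tr L<0 .
$$
So $L\ne0$, and we may rescale $W$ to make $N(L)=1$. Then $L$ is almost positive by Proposition~\ref{almost}. Proposition~\ref{approx} gives $\tr L\rho'\ge-o(1)$, while Lemma~\ref{trace} gives $\liminf\tr L>0$. This is a contradiction. For the last assertion take $\rho'=\rho$ and $\gamma=1$.
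\end{proof}

\subsection{Proof of the localization theorem}

Suppose that Theorem~\ref{main} fails for some $K$ and $\delta$. Taking a counterexample for each $r=\nu$, we obtain an admissible sequence of entangled operators with $\limsup\|\rho-I\|_2\le K$. Call any such sequence \emph{bad}; we allow an arbitrary positive margin.

By (\ref{corank}), every bad sequence has a subsequence on which $c(\rho)$ is a constant not exceeding $2K^2$. Choose a bad sequence $\rho$ for which $c(\rho)$ is constant and as large as possible. Let $\delta<1$ be a margin of this sequence, and construct ${\cal F}$ and $\sigma$ as above.

Let $\theta$ be the largest number in $[0,\delta/2]$ for which $\rho-\theta\sigma$ is PPT. For a sequence of numbers $t\in[0,\theta]$ put
$$
\rho_t=\frac{\rho-t\sigma}{1-t}=I+\frac{(\rho-I)-t(\sigma-I)}{1-t}\in{\cal F}.
$$
These operators are PPT by convexity, and they lie at bounded Frobenius distance from $I$. Moreover,
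$$
\rho-t\sigma-\tfrac14\delta I=(\rho-\delta I)+\bigl[(\tfrac34\delta-t)I-t(\sigma-I)\bigr].
$$
By Lemma~\ref{proj} and (\ref{gb}), for every fixed $r$ the $r$-corners of the bracket are eventually separable. So $\rho_t$ is admissible, with margin $\delta/4$.

Suppose that $\theta\ge\gamma$ along a subsequence, for some fixed $\gamma>0$. Then $\rho=(1-\gamma)\rho_\gamma+\gamma\sigma$ is eventually separable along this subsequence, by Corollary~\ref{interior}. This is impossible, so $\theta\to0$.

Hence $\rho_\theta\approx\rho$. Also $\rho_\theta$ is eventually entangled, because $\rho=(1-\theta)\rho_\theta+\theta\sigma$ and $\sigma$ is eventually separable. So $\rho_\theta$ is bad, once finitely many terms are dropped.

The kernels of $\rho_\theta$ and $\rho_\theta^\Gamma$ contain those of $\rho$ and $\rho^\Gamma$. Eventually $\theta<\delta/2$. If both inclusions were then equalities, we could increase $\theta$, because $\sigma$ vanishes on $\ker\rho$ and $\sigma^\Gamma$ vanishes on $\ker\rho^\Gamma$. Therefore eventually $c(\rho_\theta)>c(\rho)$. This contradicts the choice of $\rho$ and proves Theorem~\ref{main}. \hfill$\square$

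\section{Separability from spectrum}

From now on we deal with individual states rather than sequences. We assume that $2\le m\le n$ and denote the eigenvalues of a state $\rho$ by $\lambda_1\ge\ldots\ge\lambda_{mn}$.

\subsection{Reminder: absolutely PPT spectra}

It is known that absolutely PPT states have small purity; see \cite{JLNR}, and \cite{Tran} for sharper results. We need only a crude estimate, which we derive from Hildebrand's inequalities \cite{Hildebrand}.

\begin{lemma}\label{purity}
Every absolutely PPT state $\rho$ has an eigenvalue $t>0$ such that
$$
\|\rho/t-I\|_2^2\le40\,n/m .
$$
\end{lemma}

\begin{proof}
Put $q=m(m-1)/2$, $t=\lambda_{q+1}$ and $\Delta_k=\lambda_k-\lambda_{mn+1-k}$ for $k\le q$. The numbers $\Delta_k$ are nonnegative and nonincreasing, and $\lambda_k\ge t\ge\lambda_{mn+1-k}$.

Let $\chi=\sum_{i\le m}x_ie_i\otimes e_i$ with $x_i\ge0$. The operator $(\chi\chi^*)^\Gamma$ has eigenvalues $x_i^2$, $\pm x_ix_j$ $(i<j)$ and zeros. Its trace against any unitary conjugate of $\rho$ is nonnegative. Number the pairs $i<j$ by $k=k(i,j)\in\{1,\ldots,q\}$ in any way. Match $-x_ix_j$ with $\lambda_k$ and $x_ix_j$ with $\lambda_{mn+1-k}$. All remaining eigenvalues of $\rho$ are at most $t$, so
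$$
\sum_{i<j}\Delta_{k(i,j)}x_ix_j\le t\sum x_i^2 .
$$

Let $1\le u<m$, and take $x=(u^{-1/2},\ldots,u^{-1/2},y_1,\ldots,y_{m-u})$ with $\sum y_l^2=1$. Give the pairs $(i,u+l)$, $i\le u$, the numbers $(l-1)u+1,\ldots,lu$. We get $u^{1/2}\sum_ly_l\Delta_{lu}\le2t$. Optimizing over $y$,
$$
u\sum_{l=1}^{m-u}\Delta_{lu}^2\le4t^2 .
$$
Use this for $u=1$ and for $u=\lfloor m/2\rfloor$. With $w=\lfloor m^2/4\rfloor$, monotonicity gives $\sum_{k\le w}\Delta_k^2\le8t^2$. Consequently,
$$
\|\rho-tI\|_2^2\le\sum_{k\le w}\Delta_k^2+(mn-2w)\Delta_w^2\le\frac{8mn}{w}\,t^2\le\frac{40n}{m}\,t^2,
$$
because $w\ge m^2/5$. As $\rho\ne0$, this also shows that $t>0$.
\end{proof}

\subsection{Conditions on the extreme eigenvalues}

By (\ref{gb}), a state is absolutely separable if $\sum_i(\lambda_i/c-1)^2\le1$ for some $c>0$. For absolutely PPT states it is enough to check a bounded number of terms of this sum.

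\begin{theorem}\label{spectral}
For any $\kappa\ge1$ and $0<\delta<1$ there is an integer $q$ with the following property. Let $n\le\kappa m$, and suppose that for some $c>0$
$$
\sum_{i\in T}(\lambda_i/c-1)^2\le(1-\delta)^2\qquad\hbox{whenever }|T|\le q .
$$
Then $\rho$ is absolutely separable iff it is absolutely PPT.
\end{theorem}

\begin{proof}
Put $r=r(\sqrt{40\kappa},\delta/2)$ and $q=r^2$. Let $\rho$ be absolutely PPT. The hypotheses are unitarily invariant, so it suffices to show that $\rho$ is separable.

Compression does not increase singular values. Hence every $r$-corner of $\rho/c-I$ has Frobenius norm at most $1-\delta$. By (\ref{gb}), the $r$-corners of $\rho-\delta cI$ are separable. Let $t$ be the eigenvalue from Lemma~\ref{purity}. The hypothesis gives $t\le2c$, so the $r$-corners of $\rho/t-\frac12\delta I$ are separable. Now apply Theorem~\ref{main} to $\rho/t$.
\end{proof}

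\begin{remark}
The theorem applies on the boundary of the set of absolutely PPT spectra, so it gives exact thresholds. For example, let $m=n=d$. Consider the unnormalized spectrum with one eigenvalue $1/2$, with $k\le d^2/4$ eigenvalues $1+\alpha$, where $\alpha\ge0$, and with all other eigenvalues equal to $1$. If it is absolutely PPT, then $k\alpha^2\le8$ by the proof of Lemma~\ref{purity}. So for all large $k$ the theorem applies with $c=1$ and $\delta=1/4$. Thus absolute separability and absolute PPT hold for exactly the same values of $\alpha$.
\end{remark}

Theorem~\ref{main} also shows that, up to any prescribed amount of noise, the whole problem is a question about bounded dimensions.

\begin{corollary}
For any $\varepsilon>0$ there is an $r$ with the following property. Suppose that absolutely PPT states are separable whenever both local dimensions are at most $r$. Then for every $d$ and every absolutely PPT state $\rho$ on $\C^d\otimes\C^d$, the operator $\rho+\varepsilon I/d^2$ is absolutely separable.
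\end{corollary}

\begin{proof}
Take $r=\max\{13,\ r(\sqrt{40},\varepsilon/(2+\varepsilon))\}$. We may assume that $d>r$. Lemma~\ref{purity} gives $|1/t-d^2|\le\sqrt{40}\,d\le d^2/2$, so $t\le2/d^2$.

A unitary of a subspace extends to the whole space. Hence every $r$-corner of $\rho$ is absolutely PPT, and so it is separable by assumption. Therefore Theorem~\ref{main} applies to $(\rho+\varepsilon I/d^2)/(t+\varepsilon/d^2)$. The same is true for every unitary conjugate of $\rho$.
\end{proof}

\subsection{Application: Bell-diagonal states}

An $r$-corner of an operator $R$ has Frobenius norm at most $r\,p(R)$. So Theorem~\ref{main} and (\ref{gb}) give the following statement, with $\varepsilon(K)=1/(2r(K,1/2))$.

\begin{proposition}\label{product}
For any $K>0$ there is $\varepsilon(K)>0$ such that every PPT operator $I+R$ with $\|R\|_2\le K$ and $p(R)\le\varepsilon(K)$ is separable. \hfill$\square$
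\end{proposition}

This allows us to treat all absolutely PPT spectra at once, under a condition on boundedly many eigenvectors.

\begin{theorem}\label{vectors}
For any $\kappa\ge1$ there are an integer $q$ and a number $\eta>0$ with the following property. Let $n\le\kappa m$. Let $\rho=\sum\lambda_i\chi_i\chi_i^*$ be an absolutely PPT state, where the $\chi_i$ are orthonormal. If $s(\chi_i)\le\eta$ for $i\le q$ and for $i>mn-q$, then $\rho$ is separable.
\end{theorem}

\begin{proof}
Put $K=\sqrt{40\kappa}$ and $R=\rho/t-I$, with $t$ from Lemma~\ref{purity}. The eigenvalues $u_i=\lambda_i/t-1$ of $R$ are nonincreasing, and $\sum u_i^2\le K^2$. Hence $u_i^2\le K^2/q$ for $q<i\le mn-q$. For a unit product vector $v$ we get
$$
\|Rv\|^2=\sum u_i^2|\la\chi_i,v\ra|^2\le K^2\eta^2+K^2/q .
$$
Choose $q$ and $\eta$ so that this is at most $\varepsilon(K)^2$, and apply Proposition~\ref{product}.
\end{proof}

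Thus any counterexample to the general conjecture with $m=n$ must have an extreme eigenvector whose overlap with some product vector exceeds an absolute constant.

\begin{theorem}\label{bell}
There is a $d_0$ with the following property. Let $d\ge d_0$, and let $\rho$ be an absolutely PPT state on $\C^d\otimes\C^d$. Suppose that one of the following conditions holds:
\begin{itemize}
\item $\rho$ is diagonal in an orthonormal basis of maximally entangled vectors;
\item $\rho$ commutes with a group of unitaries $U\otimes V$ whose second components act irreducibly on $\C^d$.
\end{itemize}
Then $\rho$ is separable.

More generally, for any $K>0$ and all $d\ge d_0(K)$, every PPT state that satisfies one of these two conditions and has $\tr\rho^2\le1/(d^2-K^2)$ is separable.
\end{theorem}

\begin{proof}
If $\rho$ is absolutely PPT, take $t$ from Lemma~\ref{purity} and put $K=\sqrt{40}$. In the general case take $t=\tr\rho^2$; then $\|\rho/t-I\|_2^2=d^2-1/t\le K^2$. Put $R=\rho/t-I$.

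Under the first condition $(R^2)_B$ is a scalar operator, because every basis vector has marginal $I/d$. Under the second condition it is scalar by Schur's lemma. Hence $\|(R^2)_B\|\le K^2/d$, and Lemma~\ref{elem}(c) gives $p(R)\le K/\sqrt d$. Proposition~\ref{product} applies as soon as $d\ge K^2/\varepsilon(K)^2$.
\end{proof}

\begin{remark}
Theorem~\ref{bell} covers the Weyl bases of all finite abelian groups of large order, among them the multiqubit Pauli bases. It also covers Bell bases that do not come from any group. Its second part shows that the Bell-diagonal states at bounded distance from the identity, in the above sense, contain no PPT entanglement once $d$ is large.
\end{remark}

\end{document}
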